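\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\la{\lambda}
\newcommand\z{\zeta}
\renewcommand\th{\theta}
\newcommand\FS{\mathfrak S}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[Zeros and divisibility of character values]
{Zeros and divisibility of character values of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic proportion of zeros in the character table of
the complex reflection group $G(r,1,n)$ as $n\to\infty$, uniformly for primes
$r\ge128n$. It has order $1/\log n$ when $r/n$ is bounded, and almost every
zero is forced by a shortage of rim hooks. We also prove that, for an
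arbitrary finite group $G$, almost all character values of $G\wr\FS_n$ are
divisible by any given integer, and that the same holds for $G(r,p,n)$ with
$r$ fixed. For the groups in the first result with $r/n$ bounded, almost all
entries are non-zero multiples of any given integer.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

This paper is concerned with a uniformly chosen entry of the character table
of a wreath product $G\wr\FS_n$. Miller [Mi] conjectured that almost all
entries for the symmetric group $\FS_n$ are divisible by any given prime
power, and Peluse and Soundararajan [PS1, PS2] proved this. It is not known
whether these entries are, for the most part, simply zero. Miller and
Scheinerman [MS] conjecture that the proportion of zeros is asymptotic to
$2/\log n$. The zeros produced by the standard vanishing criteria were counted
in [PS3], and Barman and Mahatab [BM1] proved the lower bound
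$(2+o(1))/\log n$ for $G\wr\FS_n$ with $G$ fixed. A matching upper bound
requires one to exclude cancellation in the Murnaghan--Nakayama rule. We are
not aware of such a bound for any sequence of irreducible reflection groups of
unbounded rank.

Here we solve this problem for $G(r,1,n)=(\ZZ/r\ZZ)\wr\FS_n$ and for
$G(r,r,n)$, where $r$ is any prime with $r\ge128n$. Define $\th\in(0,1)$ by
$r\sum_{i\ge1}i\th^i/(1-\th^i)=n$. We show in Theorem 4.3 that the proportion
of zeros is
\begin{equation*}
(1+o(1))\sum_{t\ge2}\PP(U_t>W_t),
\end{equation*}
where $U_t$ and $W_t$ are independent Poisson variables with means $r\th^t$
and $tr\th^t$. If $r/n$ is bounded, this has order $1/\log n$, the order
predicted for $\FS_n$. The proof builds up a non-zero character value one
cycle at a time, by means of Chebotarev's theorem on roots of unity. The idea
of growing a non-zero minor, and of recovering from occasional failures, comes
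from the work of Tao and Vu [TV] on random permanents and of Costello, Tao and
Vu [CTV] on random symmetric matrices. In our setting this alone leaves a
constant probability of failure, which we remove by holding some long cycles
in reserve. The method needs $r$ to grow with $n$; the number of zeros for
$\FS_n$, or for a fixed $G$, is not determined here.

We then turn to divisibility. Miller's conjecture was extended to
$G\wr\FS_n$ by Dong, Graff, Mundinger, Rothstein and Vescovo [D] for primes,
and by Barman and Mahatab [BM2] for all moduli. Both papers assume that the
character table of $G$ is integer-valued, which excludes $G(r,1,n)$ for
$r\ge3$. In Theorem 5.3 we remove this assumption, and treat $G(r,p,n)$ as
well. As in [PS1], the starting point is a congruence which merges cycles of
equal length. The two theorems together give reflection groups whose character
values are almost always divisible by a given integer and almost never zero.

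\par\bigskip
\begin{center}
{\sc Table of contents}
\end{center}
\par\medskip
0. \ Introduction
\par
1. \ Frobenius formula for $G\wr\FS_n$
\par
2. \ Random multipartitions
\par
3. \ Non-vanishing of characters of $G(r,1,n)$
\par
4. \ The number of zeros for $G(r,1,n)$
\par
5. \ Divisibility of character values
\par
6. \ Examples

\section{Frobenius formula for $G\wr\FS_n$}

\para{1.1.}
Let $G$ be a finite group with $\kappa$ conjugacy classes. The irreducible
characters $\chi^\la$ of $G\wr\FS_n$ are indexed by families
$\la=(\la^\gamma)$ of partitions of total size $n$, where $\gamma$ runs over
the irreducible characters of $G$. We call $\la^\gamma$ the component of $\la$
at position $\gamma$. The conjugacy classes are indexed by families
$\mu=(\mu^c)$ of partitions of total size $n$, where $c$ runs over the classes
of $G$. We also regard $\mu$ as a multiset of pairs $(t,c)$, one for each part
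$t$ of $\mu^c$, and call $(t,c)$ a cycle of length $t$ and label $c$. Let
$m_t=m_t(\mu)$ be the number of cycles of length $t$. We write $N_\kappa(n)$
for the number of $\la$, which is also the number of $\mu$, and $\PP$ for the
uniform measure on pairs $(\la,\mu)$.

Take an alphabet $X^\gamma$ for each $\gamma$, and put
\begin{equation*}
s_\la=\prod_\gamma s_{\la^\gamma}(X^\gamma),\qquad
p_{t,c}=\sum_\gamma\gamma(c)\,p_t(X^\gamma),
\end{equation*}
where $s_\tau$ and $p_t$ are the Schur functions and the power sums. The
Frobenius formula states that
\begin{equation*}
\tag{1.1.1}
\prod_{(t,c)\in\mu}p_{t,c}=\sum_\la\chi^\la(\mu)\,s_\la .
\end{equation*}
See [M, I, Appendix B], and [Sh, 2.2] for this form of it when $G$ is cyclic.

\para{1.2.}
For the bilinear form in which the Schur functions are orthonormal, the
adjoint of multiplication by $p_t$ is the derivation
$\partial_t=t\,\partial/\partial p_t$. Let $\partial_t^\gamma$ denote its
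action on the alphabet $X^\gamma$. For a multiset $\rho$ of cycles put
\begin{equation*}
D_{t,c}=\sum_\gamma\gamma(c)\,\partial_t^\gamma,\qquad
D_\rho=\prod_{(t,c)\in\rho}D_{t,c}.
\end{equation*}
Then (1.1.1) becomes
\begin{equation*}
\tag{1.2.1}
\chi^\la(\mu)=D_\mu s_\la .
\end{equation*}
By the Murnaghan--Nakayama rule, $\partial_ts_\tau=\sum\pm s_\nu$, where $\nu$
runs over the partitions obtained from $\tau$ by removing a rim hook of length
$t$. The $t$-weight of $\tau$ is the number of such removals needed to reach
its $t$-core. A partition of $t$-weight $1$ has exactly one rim $t$-hook
[JK, 2.7]. Let $w_t=w_t(\la)$ be the sum of the $t$-weights of the components
of $\la$, and $A_t=A_t(\la)$ the number of components of $t$-weight $1$.
By (1.2.1),
\begin{equation*}
\tag{1.2.2}
\chi^\la(\mu)=0\quad\text{if $m_t(\mu)>w_t(\la)$ for some $t$.}
\end{equation*}

\section{Random multipartitions}

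\para{2.1.}
In Sections 2--4 we take $G=\ZZ/r\ZZ$, where $r\ge128n$ is prime and $n$ is
large. Until Theorem 4.3 we also assume that $r\le n^3$. Implied constants are
absolute, and $o(1)$ refers to $n\to\infty$, uniformly in $r$. A quantity is
called negligible if it is $O(\exp(-n^c))$ for some absolute $c>0$.

Define $\th\in(0,1)$ and $x_t,y_t$ by
\begin{equation*}
\tag{2.1.1}
r\sum_{i\ge1}\frac{i\th^i}{1-\th^i}=n,\qquad x_t=r\th^t,\qquad y_t=tx_t .
\end{equation*}
Then $\th\le n/r\le1/128$, so the sum in (2.1.1) is at most $\th(1+4\th)$.
Hence
\begin{equation*}
0.96\,n\le x_1\le n,\qquad y_{t+1}\le y_t/64,\qquad
\pi_0:=\prod_{i\ge1}(1-\th^i)\ge0.99 .
\end{equation*}
Let $t_0$ be the least $t$ with $x_t\le n^{1/4}$, and $T$ the least $t\ge1$
with $y_t\le1$. Both are at least $2$ and are $O(\log n)$. A cycle is called
long if its length is at least $t_0$, and medium if its length $t$ satisfies
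$2\le t<t_0$. A component is called large if its size is at least $t_0$.
Negligible quantities, as well as $\th n^{-1/3}$, are $O(\th/T^2)$.

\para{2.2.}
Let $\PP_\th$ be the measure under which the $2r$ components of $\la$ and
$\mu$ are independent, each being equal to $\tau$ with probability
$\pi_0\th^{|\tau|}$. Then $|\la|$ and $|\mu|$ have mean $n$, and conditioning
on $|\la|=|\mu|=n$ gives $\PP$. Under $\PP_\th$ the multiplicities of the
cycles $(t,c)$ in $\mu$ are independent geometric variables with ratios
$\th^t$.

Let $2\le t\le t_0$. For a single component $\tau$, put $Y=|\tau|$ if
$|\tau|\ge t$, and $Y=0$ otherwise. Since $N_1(i)\le e^{3\sqrt i}$ and
$t=O(\log n)$, we have
\begin{equation*}
\tag{2.2.1}
\EE_\th(e^{Y/t}-1)\le\sum_{i\ge t}N_1(i)\th^ie^{i/t}\le\th^tn^{o(1)}.
\end{equation*}
So $\PP_\th(Y>0)$, $\EE_\th Y$ and $\EE_\th Y^2$ are also at most
$\th^tn^{o(1)}$. Let $S_t(\la)$ be the total size of the components of $\la$
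of size at least $t$. Markov's inequality gives
\begin{equation*}
\tag{2.2.2}
\PP_\th(S_t(\la)>y)\le\exp(x_tn^{o(1)}-y/t).
\end{equation*}

\begin{stmt}{Lemma 2.3}
\begin{enumerate}
\item $\PP_\th(|\la|=n)\asymp n^{-1/2}$. In particular, an event of negligible
probability under $\PP_\th$ has negligible probability under $\PP$.
\item If an event $E$ depends only on the large components of $\la$ and $\mu$,
then $\PP(E)=(1+o(1))\PP_\th(E)$ up to a negligible error, uniformly in $E$.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $X$ be the size of a component under $\PP_\th$, either unconditioned or
conditioned to be less than $t_0$. In both cases $X$ takes the values $0$ and
$1$ with probabilities at least $1/2$ and $\th/2$, and $\EE X^3\ll\th$. Hence
its characteristic function $\varphi$ satisfies, for $|u|\le\pi$ and an
absolute $c>0$,
\begin{equation*}
|\varphi(u)|\le e^{-c\th u^2},\qquad
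\log\varphi(u)=iu\,\EE X-\tfrac12u^2\operatorname{Var}X+O(\th|u|^3).
\end{equation*}
Let $S$ be a sum of between $r/2$ and $r$ independent copies of $X$. Its
variance $v$ satisfies $v\asymp n$. Fourier inversion, with $u$ rescaled by
$\sqrt v$, and dominated convergence show that $S=m$ has probability
\begin{equation*}
\tag{2.3.1}
(2\pi v)^{-1/2}\bigl(e^{-(m-\EE S)^2/2v}+o(1)\bigr),
\end{equation*}
uniformly in $m$. This proves (i).

By (2.2.2) and (i), we may assume in (ii) that $S_{t_0}(\la)$ and
$S_{t_0}(\mu)$ are at most $n^{1/3}$. Fix the large components of $\la$, with
their positions, subject to this bound. By (2.2.1), the total size of the
other components has mean $n+O(n^{1/3})$ under $\PP_\th$, and its variance
differs from that of $|\la|$ by $O(n^{1/3})$. So by (2.3.1) the conditional
probability of $|\la|=n$ is $(1+o(1))\PP_\th(|\la|=n)$. The same holds for
$\mu$, and (ii) follows from Bayes' formula.
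\end{proof}

\para{2.4.}
We say that $(\la,\mu)$ is regular if the following hold.
\par\medskip\noindent
(2.4.1) \ At least $0.9n$ components of $\la$ equal $(1)$, and $m_1\ge0.9n$.
\par\smallskip\noindent
(2.4.2) \ For $2\le t<t_0$ we have $0.9x_t\le m_t\le1.1x_t$, and each of
$(t)$ and $(1^t)$ occurs at least $0.9x_t$ times as a component of $\la$.
\par\smallskip\noindent
(2.4.3) \ $\la$ has at most $n^{1/3}$ large components, and $\mu$ has at most
$n^{1/3}$ long cycles.
\par\smallskip\noindent
(2.4.4) \ If $\th>n^{-1/10}$, then $\la$ has at most $n^{1/2}$ components of
size at least $t_0-2$.
\par\medskip\noindent
Note that $\th>n^{-1/10}$ implies $x_{t_0-2}\le n^{0.45}$, and hence
$t_0-2\ge2$.

\begin{stmt}{Lemma 2.5}
The probability that $(\la,\mu)$ is not regular is negligible.
\end{stmt}

\begin{proof}
By Lemma 2.3 (i) we may work under $\PP_\th$. The number of components equal
to a given partition of $t$ is binomial with mean $\pi_0x_t$, and $m_t$ is
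negative binomial with mean $x_t/(1-\th^t)$. As $x_t>n^{1/4}$ for $t<t_0$,
Chernoff's bound gives (2.4.1) and (2.4.2). The other two conditions follow
from (2.2.2), because a long cycle belongs to a large component of $\mu$.
\end{proof}

\section{Non-vanishing of characters of $G(r,1,n)$}

\para{3.1.}
Let $\z$ be a primitive $r$-th root of unity. We identify positions with
elements $j\in\ZZ/r\ZZ$, so that $D_{t,c}=\sum_j\z^{jc}\partial_t^j$. Since
$r$ is prime, Chebotarev's theorem asserts that every minor of the matrix
$(\z^{jc})$ is non-zero (see [T]). We use it in the following form.
\par\medskip\noindent
(3.1.1) \ If $J\subset\ZZ/r\ZZ$ and the complex numbers $a_j$ $(j\in J)$ are
not all zero, then $\sum_{j\in J}a_j\z^{jc}$ vanishes for fewer than $|J|$
values of $c\in\ZZ/r\ZZ$.
\par\medskip
By a state we mean a pair $(f,\rho)$, where $f=\prod_af_a(X^{j_a})$ is a
product of homogeneous symmetric functions at distinct positions $j_a$, and
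$\rho$ is a multiset of cycles of total length $\deg f\le n$. Then $D_\rho f$
is a scalar. The state is called good if $D_\rho f\ne0$.

\begin{stmt}{Lemma 3.2}
Let $(f,\rho)$ be a good state.
\begin{enumerate}
\item Let $f'$ be obtained from $f$ by replacing a factor $f_a$ by a
homogeneous $f_a'$ with $\partial_tf_a'=f_a$. Suppose that $f'$ has $h$
factors of degree at least $t$. Then $D_{t,c}D_\rho f'=0$ for fewer than $h$
values of $c$.
\item Suppose that $\deg f<n$, and fix $c$. Then
$D_{1,c}D_\rho\bigl(f\cdot p_1(X^j)\bigr)=0$ for fewer than $n$ values of $j$.
\end{enumerate}
\end{stmt}

\begin{proof}
In (i) the value is $\sum_b\z^{j_bc}D_\rho\partial_t^{j_b}f'$, the sum being
over the $h$ factors of degree at least $t$. The coefficient for $b=a$ is
$D_\rho f\ne0$, so (3.1.1) applies.

For (ii), put $\rho'=\rho\cup\{(1,c)\}$, and let $e_{c'}$ be the multiplicity
of $(1,c')$ in $\rho'$. By the Leibniz rule the value is
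\begin{equation*}
\sum_{c':\,e_{c'}>0}e_{c'}\,\z^{jc'}D_{\rho'\setminus\{(1,c')\}}f .
\end{equation*}
There are at most $n$ terms, and the coefficient for $c'=c$ is
$e_cD_\rho f\ne0$. Again (3.1.1) applies.
\end{proof}

\para{3.3.}
The type of $(\la,\mu)$ consists of the multiset of non-empty components of
$\la$ and the numbers $m_t$. Regularity depends only on the type, and so does
the condition
\begin{equation*}
\tag{3.3.1}
\sum_{t'\ge t}m_{t'}\le A_t\quad\text{for every $t\ge t_0$ with $m_t\ge1$.}
\end{equation*}

A uniform pair of given type can be generated as follows. List the non-empty
components $\tau_a$, and give them distinct positions $j_a$ uniformly at
random. Independently for each $t$, draw the labels of the $m_t$ cycles of
length $t$ from a P\'olya urn which starts with one ball of each of the $r$
labels. Each ball drawn is returned together with a copy of itself, so the
resulting multiset of labels is uniform.

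We shall reveal the positions in an order depending on what has been seen, and
the labels of each length in the order in which they were drawn. If
$B\subset\ZZ/r\ZZ$ is determined by what has been revealed, then
\par\medskip\noindent
(3.3.2) \ the next position lies in $B$ with probability at most $|B|/(r-n)$,
and the next label of length $t$ lies in $B$ with probability at most
$(|B|+m_t)/r$.
\par\medskip\noindent
For $|B|\le n$, both bounds are at most $\delta:=2n/r\le1/64$.

\begin{stmt}{Proposition 3.4}
Fix a regular type satisfying (3.3.1). Among the pairs $(\la,\mu)$ of this
type, the proportion with $\chi^\la(\mu)=0$ is $O(\th/T^2)$.
\end{stmt}

\begin{proof}
We construct a sequence of good states which, with the required probability,
ends with $(s_\la,\mu)$. This suffices by (1.2.1).

We begin with some choices which depend only on the type. Using (3.3.1), and
starting with the longest cycles, match the long cycles with distinct
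components, so that a cycle of length $t$ is matched with a component of
$t$-weight $1$. These components are large. Put
\begin{equation*}
k=\begin{cases}
\lceil\log_2n\rceil&\text{ if }\th>n^{-1/10},\\
0&\text{ otherwise.}
\end{cases}
\end{equation*}
If $k>0$, put $\sigma=t_0-2$, and reserve $2k$ components equal to
$(\sigma+1)$, the last $k$ cycles of length $\sigma$, and the last $k$ cycles
of length $\sigma+1$. Next match the unreserved medium cycles with distinct
unreserved components, a cycle of length $t$ being matched with $(t)$ or
$(1^t)$. All this is possible by (2.4.2).

A component is called ordinary if it is neither reserved nor matched with a
medium cycle. For an ordinary component put $g_a=\partial_ts_{\tau_a}$ if it
is matched with a long cycle of length $t$, and $g_a=s_{\tau_a}$ otherwise.
In both cases $g_a$ is a Schur function up to sign. So if $d_a=\deg g_a$, then
$\partial_1^{d_a}g_a$ is a non-zero constant. Comparing the sizes of $\la$ and
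$\mu$, we find
\begin{equation*}
\tag{3.4.1}
\sum_{a\text{ ordinary}}d_a=m_1-k .
\end{equation*}

\emph{Step 1.}
Reveal the labels of the unreserved medium cycles, and let $\rho$ be the
multiset of these cycles. Reveal all positions except those of the reserved
components and of the singletons, that is, the components equal to $(1)$. Put
$f_a=s_{\tau_a}$ for the components matched with medium cycles, $f_a=1$ for
the reserved ones, and $f_a=\partial_1^{d_a}g_a$ for the ordinary ones. The
factors at unrevealed positions are constants, and this will remain so.

We claim that $(f,\rho)$ is good. When $D_\rho f$ is expanded by the Leibniz
rule, each non-constant factor must receive at least one cycle. There are as
many such factors as cycles, so each receives exactly one, of length equal to
its degree. Since $\partial_ts_{(t)}=1$ and
$\partial_ts_{(1^t)}=(-1)^{t-1}$, the value $D_\rho f$ is a non-zero constant
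times a product of permanents of matrices of the form $(\z^{j_ac_b})$. Such a
permanent of size $m$ is congruent to $m!$ in
$\ZZ[\z]/(1-\z)=\ZZ/r\ZZ$. It is non-zero because $m<r$.

\emph{Step 2.}
By a raising we mean the replacement of a factor $\partial_1^{\,i}g_a$ by
$\partial_1^{\,i-1}g_a$. By (3.4.1), $m_1-k$ raisings are needed to bring all
ordinary factors to $g_a$, and each must be accompanied by adding a cycle of
length $1$ to $\rho$. A raising is called open if it has not been performed
and the position of its component has been revealed. A cycle of length $1$ is
called idle if its label has been revealed but it is not in $\rho$. At the
beginning no cycle is idle, and by (2.4.1) at most $n/10\le m_1/2$ raisings
are open.

As long as some raising remains, we make one of the following trials. A trial
succeeds if the proposed state is good, and we then pass to that state.
Otherwise we keep the old state.
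\par\smallskip
(a) Suppose that there are an idle cycle and a singleton with unrevealed
position. Reveal this position, and propose to raise the singleton and add the
idle cycle. If the trial fails, the raising becomes open.
\par\smallskip
(b) Suppose that (a) does not apply. If no raising is open, first reveal the
position of a singleton; we call this a restart. Then reveal the next label of
length $1$, and propose to add this cycle together with the next raising of
some component which has an open one. If the trial fails, the cycle becomes
idle. If there is no label left to reveal, we say that we are stuck.
\par\smallskip
By Lemma 3.2 and (3.3.2), each trial fails with conditional probability at
most $\delta$. No cycle is idle at a restart, since otherwise (a) would apply.

Suppose that we get stuck. Consider the last restart, or the beginning if
there was none. At that moment let $u$ be the number of unrevealed labels of
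length $1$, and $b$ the number of open raisings. Thus $b=1$ for a restart, and
$b\le u/2$ for the beginning. As no cycle is idle, $u-k$ raisings remain, and
so $u>k$. From then on there are exactly $u$ trials of kind (b), and at most
$u$ of kind (a). The number of open raisings goes up by one when (a) fails and
down by one when (b) succeeds, and it is positive when we are stuck. So if $v$
of these trials fail, then $b+v-u\ge1$, whence $v\ge u/2$.

Distinct restarts have distinct values of $u$. Hence, for each $u$, the first
trial to be considered is determined by the past. It follows that we get stuck
with probability at most
\begin{equation*}
\tag{3.4.2}
\sum_{u>k}\binom{2u}{\lceil u/2\rceil}\delta^{\lceil u/2\rceil}
\le\sum_{u>k}(16\delta)^{\lceil u/2\rceil}.
\end{equation*}
This is $O(\th)$ if $k=0$, and at most $2^{-k}\le1/n$ if $k>0$.

\emph{Step 3.}
Exactly $k$ cycles of length $1$ now lie outside $\rho$. If $k>0$, reveal
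their labels, and then reveal the positions of the reserved components one by
one. While one of these cycles is still outside $\rho$, propose to add it and
to replace the factor $1$ at the new position by $p_1$. By Lemma 3.2 (ii) each
trial fails with probability at most $\delta$. There are $2k$ reserved
components, so all $k$ cycles are added except with probability at most
$(4\delta)^k\le1/n$. After this, $k$ of the reserved factors are equal to
$p_1=\partial_\sigma s_{(\sigma+1)}$, and the other $k$ are equal to
$1=\partial_{\sigma+1}s_{(\sigma+1)}$.

\emph{Step 4.}
The cycles outside $\rho$ are now the reserved ones and the long ones, and
their labels are unrevealed. They are in bijection with the factors
$f_a\ne s_{\tau_a}$, in such a way that $f_a=\partial_ts_{\tau_a}$ for a cycle
of length $t$. Reveal the labels one by one, each time adding the cycle and
replacing $f_a$ by $s_{\tau_a}$. By Lemma 3.2 (i), (3.3.2) and regularity, the
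state ceases to be good with probability at most $2n^{1/2}/r$ for a reserved
cycle, and at most $2n^{1/3}/r$ for a long one. The total is at most
\begin{equation*}
(4kn^{1/2}+2n^{2/3})/r\ll\th n^{-1/3}.
\end{equation*}
If no failure occurs, we reach the good state $(s_\la,\mu)$.

If $k>0$, then $1/n\ll\th n^{-1/3}$, and the whole construction fails with
probability $O(\th n^{-1/3})$. If $k=0$, it fails with probability $O(\th)$;
but then $y_{12}\le12n\th^{11}\le1$, so $T\le12$. In both cases the bound
$O(\th/T^2)$ follows.
\end{proof}

\section{The number of zeros for $G(r,1,n)$}

\para{4.1.}
For $t\ge2$ and $x>0$ put
\begin{equation*}
\Phi_t(x)=e^{-(t+1)x}\sum_{a>b\ge0}\frac{x^a(tx)^b}{a!\,b!},\qquad
F=F(r,n)=\sum_{t\ge2}\Phi_t(x_t).
\end{equation*}
Let $U_t,V_t,W_t$ be independent Poisson variables with means $x_t$,
$\sum_{t'>t}x_{t'}$ and $y_t$. Then $\Phi_t(x_t)$ is the probability that
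$U_t>W_t$. Let $E_t$ be the probability that $U_t\ge1$, $V_t\ge1$ and
$U_t+V_t>W_t$.

\begin{stmt}{Lemma 4.2}
We have $\th/T\ll F\ll1/T$ and $\sum_{t\ge2}E_t\ll\th/T^2=o(F)$. The terms of
$F$ with $t<t_0$ have negligible sum.
\end{stmt}

\begin{proof}
The mean of $V_t$ is at most $2\th x_t$. Hence, for $t\ge2$,
\begin{align*}
\Phi_t(x_t)&\le\EE\bigl(U_t(3/2)^{U_t-W_t}\bigr)\ll x_te^{-y_t/13},\\
E_t&\le\EE\bigl(U_tV_t(3/2)^{U_t+V_t-W_t}\bigr)\ll\th x_t^2e^{-y_t/13}.
\end{align*}
The first bound gives the last assertion. We have $y_t\le64^{T-t}$ for
$t\ge T$, and $y_t\ge64^{T-1-t}$ for $t<T$. Therefore
\begin{equation*}
\tag{4.2.1}
\sum_{t\ge2}x_t^ae^{-y_t/13}=\sum_{t\ge2}t^{-a}y_t^ae^{-y_t/13}
\ll\sum_{t\ge2}t^{-a}64^{-|t-T|}\ll T^{-a}
\end{equation*}
for $a=1,2$, and the two upper bounds follow. On the other hand,
\begin{equation*}
\tag{4.2.2}
F\ge(1-e^{-x_T})e^{-y_T}\gg x_T=\frac{\th y_{T-1}}{T-1}\ge\frac{\th}{T}.
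\end{equation*}

It remains to show that $\th/T^2=o(F)$. By (4.2.2) this holds along any
sequence with $Ty_{T-1}\to\infty$. Consider a sequence on which $Ty_{T-1}$ is
bounded. Then $T$ is bounded, and $T\ge3$ eventually since $y_1\to\infty$. So
$F\ge\Phi_{T-1}(x_{T-1})\gg1$. Also $\th\to0$, because
$\th^{T-1}=x_T/x_1<1/n$. This proves the assertion in the second case too.
\end{proof}

We can now count the zeros. The restriction $r\le n^3$ is dropped.

\begin{stmt}{Theorem 4.3}
Let $Z(r,n)$ be the proportion of zeros in the character table of $G(r,1,n)$.
As $n\to\infty$, uniformly for primes $r\ge128n$,
\begin{equation*}
Z(r,n)=(1+o(1))\sum_{t\ge2}\Phi_t(r\th^t).
\end{equation*}
All but a proportion $o(1)$ of the zeros are given by the criterion (1.2.2).
The proportion of zeros for $G(r,r,n)$ is also $Z(r,n)$.
\end{stmt}

\begin{proof}
First assume that $r\le n^3$. Let $\mathcal A$ be the event that $m_t>w_t$ for
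some $t\ge t_0$, and $\mathcal B$ the event that (3.3.1) fails. By (1.2.2),
Lemma 2.5 and Proposition 3.4,
\begin{equation*}
\PP(\mathcal A)\le Z(r,n)\le\PP(\mathcal B)+O(\th/T^2).
\end{equation*}
Both events depend only on the large components. In view of Lemmas 2.3 and
4.2, it is enough to prove
\begin{equation*}
\tag{4.3.1}
\PP_\th(\mathcal A)\ge F-O(\th/T^2),\qquad
\PP_\th(\mathcal B)\le F+O(\th/T^2).
\end{equation*}

By the decomposition into $t$-core and $t$-quotient [JK, 2.7],
\par\medskip\noindent
(4.3.2) \ under $\PP_\th$, the $t$-weight of a component is the total size of
$t$ independent partitions, each equal to $\tau$ with probability proportional
to $\th^{t|\tau|}$.
\par\medskip\noindent
So the $t$-weight is $1$ with probability $t\th^t+O(t^2\th^{2t})$, and exceeds
$1$ with probability $O(t^2\th^{2t})$. We couple it with a Poisson variable of
mean $t\th^t$, independently for each of the $r$ components. In the same way
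we couple the multiplicity of each cycle $(t',c)$, $t'\ge t$, with a Poisson
variable of mean $\th^{t'}$. For each $t$ this gives a coupling in which
\begin{equation*}
m_t=U_t,\qquad\sum_{t'>t}m_{t'}=V_t,\qquad w_t=A_t=W_t,
\end{equation*}
except with probability $O(t^2x_t^2/r)$. The sum of these errors over
$t\ge t_0$ is $O(\th n^{-1/3})$.

The events ``$m_t>w_t$, and $m_{t'}=0$ for all $t'>t$'', for $t\ge t_0$, are
disjoint and contained in $\mathcal A$. The probability that $U_t>W_t$ and
$V_t=0$ is at least $\Phi_t(x_t)-E_t$. With Lemma 4.2 this gives the first
inequality of (4.3.1). The probability that $U_t\ge1$ and $U_t+V_t>W_t$ is at
most $\Phi_t(x_t)+E_t$, and a union bound gives the second.

Next assume that $r>n^3$. Then $\th\sim n/r$ and $F\sim x_2\sim n^2/r$. Let
$a_i$ be the number of multisets of cycles of total length $i$ with no cycle
of length $1$. We have $a_0=1$, $a_1=0$, $a_2=r$, $a_i\le2^ir^{i/2}$, and
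\begin{equation*}
N_r(n)=\sum_{i=0}^na_i\binom{r+n-i-1}{n-i}.
\end{equation*}
The ratio of the $i$-th term to the term $i=0$ is at most $a_i(n/r)^i$, and is
asymptotic to $n^2/r$ for $i=2$. Hence $\mu$ has a cycle of length at least
$2$ with probability $(1+o(1))n^2/r$. All components of $\la$ have size at
most $1$ with probability $\binom rn/N_r(n)=1-o(1)$. When both events occur,
(1.2.2) applies. Conversely, if all cycles of $\mu$ have length $1$, then
$\chi^\la(\mu)$ is congruent modulo $1-\z$ to the degree of $\chi^\la$. The
degree divides $n!$, so it is prime to $r$, and $\chi^\la(\mu)\ne0$. This
proves the first two assertions.

Finally, since $r$ is prime to $n$, the group $G(r,1,n)$ is the direct product
of $G(r,r,n)$ and the group of scalars. This gives the last assertion.
\end{proof}

\begin{stmt}{Corollary 4.4}
For primes $r\ge128n$ we have $Z(r,n)\ll\log(r/n)/\log n$. In particular,
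almost all entries are non-zero if $r=n^{1+o(1)}$. If $r/n$ is bounded, then
$Z(r,n)\asymp1/\log n$, with constants depending on the bound.
\end{stmt}

\begin{proof}
We may assume that $r\le n^3$. Since $\th^{T-1}<1/n$, we have
$T\gg\log n/\log(r/n)$. Also $T\ll\log n$ and $\th\asymp n/r$. Now apply
Theorem 4.3 and Lemma 4.2.
\end{proof}

\section{Divisibility of character values}

\para{5.1.}
Let $G$ again be any finite group, and let $\ell$ be a prime. Divisibility is
understood in the ring of algebraic integers. As $\gamma(c)$ is a sum of
eigenvalues, $\gamma(c)^\ell\equiv\gamma(c^\ell)\pmod\ell$. It follows that
\begin{equation*}
\tag{5.1.1}
p_{t,c}^{\,\ell}\equiv p_{t\ell,c^\ell}\pmod\ell .
\end{equation*}
By a packet of length $m\ell^j$ we mean a multiset of cycles which consists,
for some class $c$, of $a_i$ copies of $(m\ell^i,c^{\ell^i})$ for
$0\le i\le j$, where $\sum_ia_i\ell^i=\ell^j$. Let $b(j)$ be the number of
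solutions $(a_i)$ of this equation. We may choose $a_i\le\ell^{j-i}/j$ freely
for $1\le i\le j$, so that
\begin{equation*}
\tag{5.1.2}
b(j)\ge\ell^{j(j-1)/2}j^{-j}.
\end{equation*}
Thus $b(j)$ grows faster than any power of $\ell^j$.

\begin{stmt}{Lemma 5.2}
Let $h\ge a\ge1$, and suppose that $\mu$ contains disjoint packets of lengths
$t_1,\dots,t_h$. Suppose that for every $S\subset\{1,\dots,h\}$ with $|S|>h-a$
it is impossible to remove rim hooks of lengths $t_i$ $(i\in S)$ successively
from $\la$. Then $\ell^a$ divides $\chi^\la(\mu)$.
\end{stmt}

\begin{proof}
By (5.1.1), the product of the $p_{t,c}$ over a packet as in 5.1 is congruent
to $p_{m,c}^{\,\ell^j}$, and hence to $p_{m\ell^j,c^{\ell^j}}$. So the left
side of (1.1.1) can be written as
$g\prod_{i=1}^h(p_{t_i,c_i}+\ell g_i)$, where $g$ and the $g_i$ have algebraic
integers as coefficients. Expand the product, and consider the term in which
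$p_{t_i,c_i}$ is chosen exactly for $i\in S$. If $|S|>h-a$, the coefficient of
$s_\la$ in this term vanishes by 1.2. Otherwise it is divisible by $\ell^a$.
\end{proof}

\begin{stmt}{Theorem 5.3}
Let $d$ be a positive integer. In each of the following cases, the proportion
of entries of the character table which are divisible by $d$ tends to $1$ as
$n\to\infty$.
\begin{enumerate}
\item $G\wr\FS_n$, for any fixed finite group $G$.
\item $G(r,p,n)$, for any fixed $r$ and any divisor $p$ of $r$.
\item $G(r,1,n)$ and $G(r,r,n)$, uniformly for primes $r$ with
$128n\le r\le n^{1+\varepsilon}$, where $\varepsilon>0$ depends only on $d$.
\end{enumerate}
\end{stmt}

\begin{proof}
We may assume that $d=\ell^a$. Implied constants may depend on $d$, and in (i)
and (ii) on $G$ and $r$.

First we prove (i). Put $L=\pi^{-1}\sqrt{6n/\kappa}$, $q=e^{-1/L}$ and
$R=\log L$. Meinardus' theorem [Me] gives, for some $C_\kappa>0$,
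\begin{equation*}
\tag{5.3.1}
N_\kappa(n)\sim C_\kappa\,n^{-(\kappa+3)/4}e^{2\pi\sqrt{\kappa n/6}}.
\end{equation*}
Let $\PP_q$ be the measure under which the multiplicities of the cycles
$(t,c)$ in $\mu$ are independent and geometric with ratios $q^t$. Since
$\prod_i(1-q^i)\ge e^{-\pi^2L/6}$, it follows from (5.3.1) that
\begin{equation*}
\tag{5.3.2}
\PP_q(|\mu|=n)=N_\kappa(n)\,q^n\prod_{i\ge1}(1-q^i)^\kappa
\gg n^{-(\kappa+3)/4}.
\end{equation*}

Choose $j$ with $R/\ell<\ell^j\le R$. Consider the integers $m$ prime to
$\ell$ such that $t=m\ell^j$ satisfies
\begin{equation*}
\tag{5.3.3}
L(R+2\log R)\le t\le L(R+2\log R+1).
\end{equation*}
There are $\gg L/R$ of them, and each is at least $L$. For such an $m$,
consider the event that the cycles of $\mu$ with trivial label and with
lengths $m,m\ell,\dots,m\ell^j$, taken all together, form a packet of length
$t$. These events are independent under $\PP_q$, and each has probability
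\begin{equation*}
b(j)\,q^t\prod_{i=0}^j(1-q^{m\ell^i})\gg\frac{b(j)}{LR^2}.
\end{equation*}
By (5.1.2) the expected number which occur is at least $R^2$ for large $n$. So
at least $a$ of them occur, except with probability $O(e^{-cR^2})$ for some
$c>0$. By (5.3.2), almost every $\mu$ of size $n$ contains $a$ disjoint
packets with lengths in the range (5.3.3).

At most $(t+1)N_1(i-t)$ partitions of $i$ have a rim $t$-hook [Mo, Lemma 5].
So, for $t$ as in (5.3.3), the proportion of $\la$ having a rim $t$-hook in
some component is at most
\begin{equation*}
\kappa(t+1)N_\kappa(n-t)/N_\kappa(n)\ll tq^t\ll1/R,
\end{equation*}
by (5.3.1). Now (i) follows from Lemma 5.2 with $h=a$.

Next we prove (ii). The group $H=G(r,p,n)$ is normal of index $p$ in
$G(r,1,n)$, so its number of classes lies between $N_r(n)/p$ and $pN_r(n)$.
The character $\chi^\la$ remains irreducible on $H$ unless $\la$ is fixed by a
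non-trivial cyclic shift of the positions, and it has at most $p$ constituents
in any case [Sh, 1.2]. At most $rN_r(\lfloor n/2\rfloor)=o(N_r(n))$ families
$\la$ are fixed by such a shift. Hence almost every irreducible character of
$H$ is the restriction of some $\chi^\la$. Since a class of $G(r,1,n)$
contains at most $p$ classes of $H$, (ii) follows from (i).

Finally we prove (iii), with the notation of Section 2. As in Theorem 4.3, it
is enough to treat $G(r,1,n)$. By (5.1.2) we can fix $t=\ell^j$ with
$b(j)\ge4t$. Put $\varepsilon=1/(2t)$, so that $x_t=x_1\th^{t-1}\gg n^{1/2}$.
For $c\in\ZZ/r\ZZ$, consider the event that all the cycles of $\mu$ of the
form $(\ell^i,\ell^ic)$, $0\le i\le j$, form a packet of length $t$. As
$r>\ell$, these $r$ events are independent under $\PP_\th$, and each has
probability at least $\pi_0b(j)\th^t$. So $\mu$ contains at least $3y_t$
disjoint packets of length $t$, except with negligible probability. On the
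other hand, (4.3.2) gives
\begin{equation*}
\EE_\th2^{w_t}=\prod_{i\ge1}
\Bigl(\frac{1-\th^{ti}}{1-2^i\th^{ti}}\Bigr)^{rt}\le e^{1.1y_t}.
\end{equation*}
Hence $w_t\le2y_t$, except with negligible probability. Both statements hold
under $\PP$ by Lemma 2.3 (i). Since $y_t\ge a$ for large $n$, Lemma 5.2
applies.
\end{proof}

Combining this with Corollary 4.4, we obtain the following.

\begin{stmt}{Corollary 5.4}
Let $n\to\infty$, and let $r\ge128n$ be a prime with $r=n^{1+o(1)}$. For every
fixed positive integer $d$, almost all entries of the character tables of
$G(r,1,n)$ and $G(r,r,n)$ are non-zero multiples of $d$.
\end{stmt}

\section{Examples}

\para{6.1.}
Throughout this section $r\ge128n$ is prime. Suppose first that $r/n$ is
bounded. Separating the case $U_t=1$, and using
$\EE\bigl(U_t(U_t-1)(3/2)^{U_t-W_t}\bigr)$ to bound the rest, we get
$\Phi_t(x_t)=x_te^{-y_t}+O(x_t^2e^{-y_t/13})$. Here
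$T\log(1/\th)\sim\log n$, and $y_te^{-y_t}\ll64^{-|t-T|}$. So Theorem 4.3 and
(4.2.1) give
\begin{equation*}
Z(r,n)\log n=\log(1/\th)\sum_{t\ge2}y_te^{-y_t}+o(1).
\end{equation*}
Near $t=T$ the numbers $y_t$ are close to a geometric progression with ratio
$\th$. The right side is thus a Riemann sum, in the variable $\log y$, for
$\int_0^\infty e^{-y}\,dy=1$. Its mesh $\log(1/\th)$ does not tend to zero.

\para{6.2.}
Suppose that $n^t/r^{t-1}\to x\in(0,\infty)$ for a fixed $t\ge2$. Then
$x_t\to x$, while $x_{t-1}\to\infty$ and $x_{t+1}\to0$. Hence
\begin{equation*}
Z(r,n)\to\Phi_t(x)>0 .
\end{equation*}
In contrast, suppose that $r=n^{\alpha+o(1)}$, where $\alpha>1$ is not of the
form $t/(t-1)$. Then each $x_t$ tends to $0$ or to $\infty$, and $Z(r,n)\to0$.
Thus a positive proportion of zeros can occur exactly at the scales
$r\approx n^2,\ n^{3/2},\ n^{4/3},\dots$.

\end{document}
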